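\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\si}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cut}[1]{\|#1\|_{\mathrm{cut}}}
\newcommand{\bx}[1]{\|#1\|_{\square}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
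\newtheorem{claim}{Claim}[lemma]

\begin{document}

\title{Error Bounds and Definability in the\\ Algebraic Hypergraph Regularity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tao's algebraic regularity lemma cuts a graph definable in a finite field $F_q$ into boundedly many pieces, each regular with error $O(q^{-1/4})$. Chevalier and Levi extended it to $n$-uniform hypergraphs, with error $O(q^{-2^{-n-1}})$. They asked whether this bound can be improved and whether the partitions can be made definable.

We prove the lemma with error $O(q^{-2^{1-n}})$. This is best possible for graphs and for $3$-uniform hypergraphs, and for every $n$ the exponent is best possible up to a factor $O(n^{3/2})$. In the difference fields $(F_q^{alg},x^q)$ we obtain the error $O(q^{-2^{-n}})$. In both settings we obtain the optimal bound $O(q^{-1})$ on Gowers quasirandomness. Finally, we show that definable partitions need not exist when $n=3$.
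\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we sharpen the algebraic hypergraph regularity lemma of Chevalier and Levi \cite{CL} and settle two questions which they leave open. There are three results. The first multiplies the exponent in their error bound by four over finite fields, and by two over the difference fields $K_q=(F_q^{alg},x^q)$. The second shows that over finite fields the new exponent is optimal in arities $2$ and $3$, and that its exponential decay with the arity cannot be avoided. The third shows that the partitions cannot in general be chosen definable.

Let $E\subseteq X=X_1\times\dots\times X_n$ be definable in $F_q$ by formulas of bounded length. Partition each of the $n$ products $\prod_{j\neq i}X_j$ into boundedly many cells. A choice of one cell from each partition cuts out a subset $P$ of $X$, called a polyad. We ask that for every polyad $P$, and every $P'\subseteq P$ cut out by arbitrary subsets of the same cells,
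\[
\Big|\,|E\cap P'|-\frac{|E\cap P|}{|P|}\,|P'|\,\Big|=O(q^{-e})\,|X|.
\]
Tao \cite{Tao} obtained $e=1/4$ for $n=2$. Chevalier and Levi \cite[Theorem 5.3.3]{CL} obtained $e=2^{-n-1}$ for all $n$, in $F_q$ and in $K_q$, with cells that are themselves regular over cells of lower arity. In contrast with the general regularity lemmas of \cite{Gow07} and \cite{RS}, the number of cells stays bounded as the error tends to zero. They also bound the quasirandomness parameter of \cite{Gow06}, by $O(q^{-2^{-n-1}})$ for these partitions and by $O(q^{-1/2})$ on finite covers \cite[Theorem 5.2.5]{CL}. Their statements are phrased for systems of varieties. We work with definable subsets of products, which they single out as the main case.

Theorem \ref{thm:main} gives $e=2^{1-n}$ in $F_q$ and $e=2^{-n}$ in $K_q$, with quasirandomness $O(q^{-1})$ in both. Over finite fields, the error for graphs therefore drops from $q^{-1/4}$ to $q^{-1/2}$, and the error for $3$-uniform hypergraphs drops from $q^{-1/16}$ to $q^{-1/4}$. In the other direction, Theorem \ref{thm:lower} shows that any valid exponent satisfies
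\[
e\leq\min\Big\{\frac{1}{2n-2},\ (n-1)\Big/\binom{n}{\lfloor n/2\rfloor}\Big\},
\]
however the partitions are chosen, and that $O(q^{-1})$ is optimal in every arity. So the best exponent over finite fields is $1/2$ for $n=2$, it is $1/4$ for $n=3$, and it is $2^{-n+O(\log n)}$ in general. We do not determine it exactly for $n\geq 4$.

Our partitions of the sets $X_i$ are definable, but the partitions of higher arity involve arbitrary choices, as do those of \cite{CL}. Theorem \ref{thm:undefinable} shows that this is necessary. For the hypergraph
\[
\exists a,b,c\ \ (a^2=x\ \wedge\ b^2=y+a\ \wedge\ c^2=z+a),
\]
partitions of bounded complexity cannot even achieve an error which tends to zero.

\bigskip

Our starting point is the notion of a regular system of field extensions, which we take from \cite{CL}. Over a regular system, points can be lifted coherently to all the covers at once. Each point then carries a Frobenius element, rather than a conjugacy class, and these elements define the partitions. The sum which measures quasirandomness is a sum of squares of definable counts. Once its main term vanishes, the error $q^{-1/2}$ in those counts is squared. This observation underlies Tao's exponent for graphs, and it gives our result in $K_q$.

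The remaining factor of two comes from a spectral estimate. We show that a quasirandom definable $q\times q$ matrix $T$ has operator norm $O(q^{1/2})$. The trace of $(T^*T)^2$ only gives $O(q^{3/4})$, so we estimate the trace of $(T^*T)^m$ for all $m$. Deligne's theorem \cite{Del} controls the power of $q$, and Sawin's quantitative sheaf theory \cite{QST} shows that the constant is at most exponential in $m$. We then pass to hypergraphs by the Cauchy--Schwarz argument of \cite{BNS}. To apply this to cells which are not definable, we write them as averages of definable functions multiplied by functions of fewer variables.

\bigskip

We mention some related work. Tao's lemma was reproved in all characteristics in \cite{PS13} and extended to $K_q$ in \cite{DT}. A version for definable groups, with quasirandomness $O(q^{-1/2})$, appears in \cite{PS24}. For graphs defined by requiring a polynomial in $x,y$ to be a square, \cite{KYY} proves a mixing estimate of order $q^{3/4}$ in general and of order $q^{1/2}$ for a special family. Our lower bounds have relatives in multiparty communication complexity. One of them uses the observation of \cite{HG} that a polynomial of degree less than $n$ is a sum of terms which each omit one of $n$ blocks of variables. The other is an analogue, by a different construction, of the theorem of \cite{Gro} that the exponential loss in \cite{BNS} is necessary for the generalised inner product over $F_2$. The role of roots of unity in our definability counterexample is suggested by \cite{BH}.

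\bigskip

The paper is organised in four further sections. Section \ref{sec:background} fixes notation and recalls the counting theorems. Section \ref{sec:systems} constructs regular systems and proves the bound on quasirandomness. Section \ref{sec:spectral} proves the spectral estimate and its consequences for hypergraphs. Section \ref{sec:main} contains the three main results, Theorems \ref{thm:main}, \ref{thm:lower} and \ref{thm:undefinable}.

\section{Definable sets and Frobenius elements}\label{sec:background}

\subsection{Norms and notation}

Write $[n]=\{1,\dots,n\}$. For nonempty finite sets $X_i$, write $X_u=\prod_{i\in u}X_i$, and let $x_u$ be the projection of a point $x$ to $X_u$. We call $x_u$ a face of $x$. The symbol $\Ee$ denotes a uniform average.

\begin{definition}
Let $n\geq2$. A cylinder product on $X_{[n]}$ is a function $\prod_{i}b_i(x_{[n]\setminus i})$, where the $b_i$ are complex-valued and $|b_i|\leq1$. For a real function $f$ on $X_{[n]}$, put
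\[
\cut{f}=\sup_B|\Ee fB|,\qquad
\bx{f}^{2^n}=\Ee_{x^0,x^1\in X_{[n]}}\prod_{\omega\in\{0,1\}^n}f(x_1^{\omega_1},\dots,x_n^{\omega_n}),
\]
where $B$ ranges over cylinder products.
\end{definition}

Edge-uniformity in the sense of \cite{CL} follows from a bound on $\cut{f}$, and quasirandomness is a bound on $\bx{f}^{2^n}$. We use the following standard properties; see \cite{Gow06,Gow07}. Both expressions are norms. Neither increases when $f$ is multiplied by a $[-1,1]$-valued function which omits a variable. If $|f|\leq1$, then
\begin{equation}\label{eq:norms}
\bx{f}^{2^n}\leq\cut{f}\leq\min(\bx{f},\Ee|f|).
\end{equation}

We work in two settings.
\begin{itemize}
\item[(F)] The structure is the field $F_q$. A set has \emph{complexity at most $M$} if it is defined, with parameters, by a ring formula of length at most $M$.
\item[(D)] The structure is $K_q$, with $\si(x)=x^q$. A set has \emph{complexity at most $M$} if it is defined, with parameters, by a difference ring formula of length at most $M$, and some nonzero difference polynomial in one variable, of order and degree at most $M$, vanishes on all coordinates of its points.
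\end{itemize}
The last condition is the uniform version of having finite total dimension. A function has complexity at most $M$ if it takes values in $\Zz\cap[-M,M]$ and its domain and level sets have complexity at most $M$.

\medskip

\noindent\textbf{Convention:} Unless constants are explicitly quantified, we fix a sequence of prime powers $q\to\infty$ and a nonprincipal ultrafilter on its index set. Sets and functions vary along the sequence, and \emph{definable} means of bounded complexity. All assertions, including the symbols $O$, $o$, $\ll$ and $\asymp$, are understood along the ultrafilter. We identify a definable set with its ultraproduct when discussing its geometry.

\subsection{Counting definable sets}

\begin{theorem}[\cite{CDM} in (F); \cite{Hru,RT} in (D)]\label{thm:count}
Let $(S_y)_{y\in Y}$ be a definable family. There is a finite set of pairs $(d,\mu)\in\mathbb{N}\times\Qq^{>0}$ such that every nonempty $S_y$ satisfies $|S_y|=\mu q^d+O(q^{d-1/2})$ for one of these pairs, uniformly in $y$. The set of $y$ corresponding to each pair is definable.
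\end{theorem}

\begin{lemma}\label{lem:squares}
Let $S\to Y$ be a definable map with $|Y|=O(q^{d'})$ and with fibres $S_y$ of size $O(q^d)$. Let $h:S\to\Zz$ be definable and put $Q=\sum_y(\sum_{s\in S_y}h(s))^2$. If $Q=o(q^{d'+2d})$, then $Q=O(q^{d'+2d-1})$.

In particular, if $f:X_{[n]}\to\Zz$ is definable and $\bx{f}=o(1)$, then $\bx{f}^{2^n}=O(q^{-1})$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:count} to the level sets of $h$. The inner sum equals $q^d(m(y)+O(q^{-1/2}))$, where $m$ takes values in a fixed finite set and has definable level sets. The hypothesis forces $\{y: m(y)\neq0\}$ to have size $o(q^{d'})$. By Theorem \ref{thm:count} again, it has size $O(q^{d'-1})$. Hence this set and its complement each contribute $O(q^{d'+2d-1})$. For the last assertion take $Y=X_{[n-1]}^2$ and $S=Y\times X_n$.
\end{proof}

\subsection{Covers and Frobenius elements}

Let $K$ be the ultraproduct of the $K_q$ and let $F$ be its fixed field, the ultraproduct of the $F_q$. Both are $\aleph_1$-saturated, and $K\models ACFA$ by \cite{Hru}.

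In (F), put $k=F^{alg}\subseteq K$. A \emph{variety} is a geometrically irreducible affine variety over $F$. Its points are taken in $F$, and $\si$ fixes the coordinates of its generic point. In (D), put $k=K$. A \emph{variety} is an irreducible affine difference variety over $K$ of finite total dimension, and dimension means total dimension. In both settings $k$ is algebraically closed and inversive, and a product of varieties is a variety.

Write $A\langle a\rangle$ for the smallest perfect inversive difference field containing $A$ and $a$. If $a$ is a generic point of $V$ over $k$, put $k(V)=k\langle a\rangle$. Each element of $k(V)$ can be evaluated outside a proper closed subset of $V$.

\begin{definition}
A cover of a perfect inversive difference field is a finite Galois extension $L$ such that $\si$ extends to an automorphism of $L$. We write $G(L)$ for the Galois group and $\Sigma(L)$ for the set of these extensions of $\si$. A class function is a function on $\Sigma(L)$ which is invariant under conjugation by $G(L)$.
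\end{definition}

The group $G(L)$ acts simply transitively on $\Sigma(L)$ by right multiplication. Every extension of $\si$ to the algebraic closure preserves every cover, so a composite of covers is a cover.

Let $L=k(V)(\alpha)$ be a cover. Consider the minimal polynomial of $\alpha$ and the polynomials expressing $g(\alpha)$ and $\tau(\alpha)$ in terms of $\alpha$, for $g\in G(L)$ and $\tau\in\Sigma(L)$. Outside a proper closed subset of $V$, their coefficients are defined, the discriminant is nonzero, and the finitely many identities between them which we use remain true. Points outside this closed set are called \emph{good}. We allow ourselves to enlarge the closed set finitely many times.

A \emph{lift} of a good point $x$ consists of $x$ together with a root in $K_q$ of the minimal polynomial evaluated at $x$. We regard a lift $z$ as a rule for evaluating elements of $L$. Then $G(L)$ acts simply transitively on the lifts of $x$ by $zg=z\circ g$. There is a unique $\tau\in\Sigma(L)$ with $z(\tau\alpha)=z(\alpha)^q$. We call it $\Fr(z)$, and we have
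\[
\Fr(zg)=g^{-1}\Fr(z)g.
\]
For a class function $\theta$ we may therefore write $\theta(\Fr\,x)$. Lifts restrict to smaller covers, including covers of a factor of $V$, compatibly with the group actions and with $\Fr$. The sets of lifts, the restriction maps and the map $\Fr$ are definable. In (F), this is because the lifts lie in an extension of $F_q$ of bounded degree, whose multiplication and Frobenius map are given by parameters once a basis is chosen.

\begin{theorem}\label{thm:galois}
Let $V$ be a variety.
\begin{enumerate}
\item $|V|\asymp q^{\dim V}$, and a proper closed subset of $V$ has $O(q^{-1}|V|)$ points.
\item For every definable $f:V\to\Zz$ there are a cover $L$ of $k(V)$ and a class function $\theta$ such that $f(x)=\theta(\Fr\,x)$ for all good $x$. We say that $L$ describes $f$.
\item For every cover $L$ and class function $\theta$, the mean of $\theta(\Fr\,x)$ over good $x$ is $\Ee_{\tau\in\Sigma(L)}\theta(\tau)+o(1)$.
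\end{enumerate}
\end{theorem}

In (F), these are the Lang--Weil estimate, Galois stratification and the Chebotarev theorem; see \cite{FJ}. In (D), (1) is due to \cite{Hru}. Statement (2) follows by compactness from the description of types in \cite{CH}, recalled in \cite[Lemma 2.2.1]{CL}. Statement (3) is the twisted Chebotarev theorem; see \cite[Proposition 2.4.3]{CL} and \cite{Tom}.

If $X$ is a nonempty definable set, the irreducible components of its closure are varieties in which $X$ is dense. By (2) and (3), $|X\cap V|\gg|V|$ for each such component $V$.

\section{Regular systems and quasirandomness}\label{sec:systems}

\emph{In this section, we work in either setting and we fix a finite family of varieties $(V_i)_{i\in I}$.}

\subsection{Regular systems of covers}\label{sub:regular}

The definition of regularity and the arguments of this subsection are adapted from \cite[Section 3.1]{CL}. We give proofs because our conventions differ.

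Let $a$ be a generic point of $V_I$ over $k$. For $u\subseteq I$, put $k_u=k\langle a_u\rangle$, and let $\Om_u$ be its algebraic closure inside a fixed algebraic closure of $k_I$. Let $k_u^e\subseteq\Om_u$ be the union of the covers of $k_u$. Products of fields denote composites. For $u\neq\emptyset$, put
\[
\Om_u^-=k_u\prod_{v\subsetneq u}\Om_v,\qquad \cN_u=\Gal(\Om_u/\Om_u^-).
\]

\begin{lemma}\label{lem:specialise}
Let $w\subseteq I$ and let $J$ be a family of subsets of $I$. Then
\[
\Om_w\cap k_I\prod_{v\in J}\Om_v\subseteq k_w\prod_{v\in J}\Om_{v\cap w}
\quad\text{and}\quad
\Om_w\cap k_I^e\prod_{v\in J}\Om_v\subseteq k_w^e\prod_{v\in J}\Om_{v\cap w}.
\]
\end{lemma}

\begin{proof}
Let $\beta$ belong to one of the left hand sides. Choose a countable algebraically closed inversive $A\subseteq k$, over which the $V_i$ are defined, such that $\beta\in A\langle a_w\rangle^{alg}$ and $\beta\in L\prod_JA\langle a_v\rangle^{alg}$ for a cover $L$ of $A\langle a\rangle$. In the first case we take $L$ trivial.

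By saturation and Theorem \ref{thm:galois}(1), $V_{I\setminus w}$ has a point $a'$ in $k$ which is generic over $A$. The field $A\langle a_w\rangle^{alg}$ is linearly disjoint over $A$ from each of $A\langle a_{I\setminus w}\rangle$ and $A\langle a'\rangle$. Hence there is a field embedding $\phi:A\langle a\rangle^{alg}\to\Om_w$ which fixes $A\langle a_w\rangle^{alg}$ and restricts to the difference field isomorphism $A\langle a\rangle\to A\langle a_w,a'\rangle\subseteq k_w$ sending $a_{I\setminus w}$ to $a'$. Now $\phi$ fixes $\beta$, it sends $A\langle a_v\rangle^{alg}$ into $\Om_{v\cap w}$, and $\phi(L)k_w$ is a cover of $k_w$, which is trivial if $L$ is.
\end{proof}

\begin{lemma}\label{lem:extend}
Every element of $\cN_u$ extends to an automorphism of $\Om_I$ which is the identity on $k_I$ and on every $\Om_v$ with $v\not\supseteq u$.
\end{lemma}

\begin{proof}
Let $B=k_I\prod_{v\not\supseteq u}\Om_v$. By Lemma \ref{lem:specialise}, $B\cap\Om_u=\Om_u^-$. Since $\Om_u/k_u$ is Galois, restriction maps $\Gal(\Om_I/B)$ onto $\Gal(\Om_u/B\cap\Om_u)$.
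\end{proof}

\begin{definition}
A system is a family of covers $L_u$ of $k_u$, for $u\subseteq I$, such that $L_v\subseteq L_u$ when $v\subseteq u$. Write $G_u=G(L_u)$ and $\Sigma_u=\Sigma(L_u)$. For $u\neq\emptyset$, write $L_u^-=k_u\prod_{v\subsetneq u}L_v$ and $N_u=\Gal(L_u/L_u^-)$.

The system is regular if $L_u\cap\Om_u^-=L_u^-$ for all $u\neq\emptyset$. Equivalently, $\cN_u$ maps onto $N_u$ for all $u\neq\emptyset$.
\end{definition}

\begin{proposition}\label{prop:regular}
Every family of covers of the fields $k_u$ is contained in a regular system.
\end{proposition}

\begin{proof}
We first locate the covers which lie in $\Om_u^-$.

\begin{claim}
A cover $L\subseteq\Om_u^-$ of $k_u$ is contained in $B_0=k_u\prod_{v\subsetneq u}k_v^e$.
\end{claim}

\begin{proof}[Proof of claim]
Let $J$ be a minimal downward closed family of proper subsets of $u$ with $L\subseteq B_0\prod_J\Om_v$. Suppose $J\neq\emptyset$, take $w$ maximal in $J$, and put $B=B_0\prod_{J\setminus\{w\}}\Om_v$. Since $B\subseteq BL\subseteq B\Om_w$ and $\Om_w/k_w$ is Galois, we have $BL=B(BL\cap\Om_w)$. By Lemma \ref{lem:specialise},
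\[
BL\cap\Om_w\subseteq k_w^e\prod_{v\in J\setminus\{w\}}\Om_{v\cap w}\subseteq B.
\]
So $L\subseteq B$, contradicting minimality.
\end{proof}

Taking composites, we may start from a system. We treat the nonempty sets $u$ in order of decreasing size. The field $L_u\cap\Om_u^-$ is a cover, so by the claim it lies in $k_u\prod_{v\subsetneq u}L_v'$ for some covers $L_v'$ of $k_v$. Adjoin each $L_v'$ to every $L_w$ with $w\supseteq v$. If $|w|\geq|u|$, the field $B$ adjoined to $L_w$ lies in $\Om_w^-$, and therefore $L_wB\cap\Om_w^-=(L_w\cap\Om_w^-)B$. Thus the step makes the system regular at $u$ and keeps it regular at the sets already treated.
\end{proof}

\begin{lemma}\label{lem:amalgam}
Let $(L_u)$ be regular and let $u\neq\emptyset$. Every family $(g_v)_{v\subsetneq u}$ with $g_v\in G_v$ which is compatible under restriction extends to an element of $G_u$. The same holds for compatible families in the sets $\Sigma_v$, and for compatible lifts of the proper faces of a good point of $V_u$. In each case the extensions form one orbit of $N_u$.
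\end{lemma}

\begin{proof}
Suppose that $g\in\Gal(\Om_I/k_I)$ restricts to $g_v$ for all $v$ in a downward closed family $J\ni\emptyset$, and let $w\subsetneq u$ be minimal outside $J$. Then $g^{-1}g_w$, as an automorphism of $L_w$, lies in $N_w$. By regularity and Lemma \ref{lem:extend}, it extends to some $\nu\in\Gal(\Om_I/k_I)$ fixing $\Om_v$ for all $v\in J$. Then $g\nu$ has the required restrictions on $J\cup\{w\}$. The first assertion follows by induction.

For the other two cases, fix any element $y$ of $\Sigma_u$, or any lift $y$ of the point. The given family has the form $(y|_{L_v}\,g_v)$ for a unique compatible family $(g_v)$, and the first assertion applies. The last assertion follows from the definition of $N_u$.
\end{proof}

\subsection{Sections and balanced functions}

\emph{We fix a regular system $(L_u)$, and we arrange that the faces of good points are good.}

\medskip

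Let $Z_u$ be the set of lifts to $L_u$ of good points of $V_u$.

\begin{definition}
A section $s$ is a choice of a lift $s_u(x)\in Z_u$ for every $u$ and every good $x\in V_u$, such that $s_u(x)$ restricts to $s_v(x_v)$ when $v\subseteq u$.

A function $\theta:\Sigma_u\to\Zz$ is balanced if it is invariant under conjugation by $N_u$ and $\sum_{\nu\in N_u}\theta(\tau\nu)=0$ for every $\tau\in\Sigma_u$. We define $f_{\theta,s}$ on $V_u$ by $f_{\theta,s}(x)=\theta(\Fr(s_u(x)))$ if $x$ is good, and $f_{\theta,s}(x)=0$ otherwise.
\end{definition}

By Lemma \ref{lem:amalgam}, sections can be built by induction on $|u|$, and at each step $s_u(x)$ may be chosen freely in an orbit of $N_u$. We do not require sections to be definable.

The next proposition is a quantitative strengthening of \cite[Proposition 4.2.3]{CL}. The claim in its proof is a case of their stochastic independence theorem.

\begin{proposition}\label{prop:box}
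Let $|u|=n\geq2$ and let $\theta:\Sigma_u\to\Zz$ be balanced. Then $\bx{f_{\theta,s}}^{2^n}=O(q^{-1})$, uniformly over all sections $s$.
\end{proposition}

\begin{proof}
A \emph{lifted box} is a family $(z^\omega)$ in $Z_u$, indexed by $\omega\in\{0,1\}^u$, such that $z^\omega$ and $z^{\omega'}$ have the same image in $Z_{u\setminus j}$ whenever $\omega$ and $\omega'$ differ only at $j$. It lies above the corners of a unique point of $V_u\times V_u$. For a real function $h$ on $Z_u$, let $Q(h)$ be the sum of $\prod_\omega h(z^\omega)$ over all lifted boxes.

Fix $i\in u$. Define a \emph{half-box} in the same way, with indices $\eta\in\{0,1\}^{u\setminus i}$. Its \emph{shadow} is the family of the images of the $z^\eta$ in $Z_{u\setminus i}$. A lifted box is an ordered pair of half-boxes with the same shadow, so
\begin{equation}\label{eq:squares}
Q(h)=\sum_{y}\Big(\sum_{(z^\eta)\text{ with shadow }y}\ \prod_\eta h(z^\eta)\Big)^2 .
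\end{equation}
In particular, $Q(hb)\leq Q(h)$ if $b$ is a $\{0,1\}$-valued function pulled back from $Z_{u\setminus i}$.

Now let $h=\theta\circ\Fr$, and let $b_i$ be the indicator function of the image of $s_{u\setminus i}$. Above a good point $x$, the support of $\prod_ib_i$ is the orbit $s_u(x)N_u$, on which $h$ equals $f_{\theta,s}(x)$. Arbitrary choices in these orbits above the corners of a box form a lifted box. Hence
\begin{equation}\label{eq:compare}
|N_u|^{2^n}|V_u|^2\,\bx{f_{\theta,s}}^{2^n}=Q\Big(h\prod_ib_i\Big)\leq Q(h).
\end{equation}

\begin{claim}
$Q(h)=o(|V_u|^2)$.
\end{claim}

\begin{proof}[Proof of claim]
We apply Section \ref{sub:regular} to $V_u\times V_u$, with index set $u\times\{0,1\}$. Put $\tilde k=k(V_u\times V_u)$. Each corner $\omega$ gives an embedding $k_u\to\tilde k$. Consider all the extensions $e^\omega:L_u\to\tilde k^{alg}$ of these embeddings, and let $\tilde L$ be the cover of $\tilde k$ generated by their images. Call a family $(e^\omega)$ coherent if $e^\omega$ and $e^{\omega'}$ agree on $L_{u\setminus j}$ whenever $\omega$ and $\omega'$ differ only at $j$.

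If $\tilde z$ is a lift to $\tilde L$ of a good point of $V_u\times V_u$, the lifted boxes above this point are the families $(\tilde z\circ e^\omega)$ with $(e^\omega)$ coherent. So the point contributes $\Theta(\Fr(\tilde z))$ to $Q(h)$, where $\Theta$ is the class function
\[
\Theta(\tau)=\sum_{(e^\omega)\text{ coherent}}\ \prod_\omega\theta\big((e^\omega)^{-1}\tau e^\omega\big).
\]
Fix a coherent family and $\nu\in N_u$. By regularity and Lemma \ref{lem:extend}, applied to $u\times\{0\}$, there is $\tilde\nu\in G(\tilde L)$ with $\tilde\nu e^0=e^0\nu$ and $\tilde\nu e^\omega=e^\omega$ for all $\omega\neq0$. Substitute $\tau\tilde\nu$ for $\tau$ and average over $\nu$. Since $\theta$ is balanced, the term of $\Theta$ belonging to this family has mean zero on $\Sigma(\tilde L)$. So $\Theta$ has mean zero, and the claim follows from Theorem \ref{thm:galois}(1) and (3).
\end{proof}

There are $O(|V_{u\setminus i}|^2)$ shadows, each belonging to $O(|V_i|)$ half-boxes, and $h$ is definable. So Lemma \ref{lem:squares} applies to (\ref{eq:squares}) and gives $Q(h)=O(q^{-1}|V_u|^2)$. We conclude by (\ref{eq:compare}).
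\end{proof}

\section{The spectral estimate and the gap theorem}\label{sec:spectral}

\emph{In this section, we work in setting (F).}

\subsection{The spectral estimate}

Fix a prime $\ell\nmid q$ and an identification of $\overline{\Qq}_\ell$ with $\mathbb{C}$. A \emph{complex} is an object of the bounded derived category of constructible $\overline{\Qq}_\ell$-sheaves on an affine space over $F_q$. All functors are derived. We use the Grothendieck trace formula and the following two results.

\begin{theorem}\label{thm:sheaves}
\begin{enumerate}
\item \textup{(\cite[3.3.1, 6.2.3]{Del})} Say that a complex $\cA$ has weight $\leq w$ if each $\cH^j(\cA)$ is mixed with pointwise weights $\leq w+j$. The functors $g^*$ and $g_!$ preserve this property, and so does tensoring with a sheaf which is pointwise pure of weight $0$.
\item \textup{(\cite[Theorem 1.1]{QST})} Let $c(\cA)$ be the largest sum of Betti numbers of the restriction of $\cA$, extended by zero to projective space, to a generic linear subspace of any dimension. For a polynomial map $g$ between affine spaces,
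\[
c(\cA\otimes\cA')\ll c(\cA)c(\cA'),\qquad c(g^*\cA)\ll c(\cA),\qquad c(g_!\cA)\ll c(\cA).
\]
The constants depend only on the dimensions of the spaces and the degree of $g$.
\end{enumerate}
\end{theorem}

Taking $g$ to be the inclusion of a point, we see that the stalks of $\cA$ have total dimension $O(c(\cA))$, and that a rank one skyscraper sheaf $\delta_y$ has $c(\delta_y)=O(1)$. By definition, $c$ does not increase on passing to a direct summand.

Let $\cL$ be the extension by zero to $\Aa^2$ of a lisse sheaf with finite arithmetic monodromy on a dense open set. Let $\cL^\vee$ be the extension by zero of its dual. For $x\in F_q^{alg}$, let $\cL_x$ be the restriction of $\cL$ to $\{x\}\times\Aa^1$. Its generic stalk is a semisimple representation of the absolute Galois group of $F_q^{alg}(y)$.

\begin{definition}
We say that $\cL$ is moving if, for all $(x,x')$ in a dense open subset of the plane over $F_q^{alg}$, the generic stalks of $\cL_x$ and $\cL_{x'}$ have no common irreducible constituent, and the same holds with the two coordinates exchanged.
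\end{definition}

The next proof uses semiperversity in the way that \cite{KL} does for the Fourier transform. Here we iterate the transform an unbounded number of times.

\begin{proposition}\label{prop:spectral}
For every $M$ there is $C$ with the following property. Suppose that $\cL$ is moving and $c(\cL),c(\cL^\vee)\leq M$. Let $T$ be the $q\times q$ matrix whose $(x,y)$ entry is the trace of Frobenius on $\cL$ at $(x,y)$. Then the operator norm of $T$ is at most $Cq^{1/2}$.
\end{proposition}

\begin{proof}
Let $p_1,p_2:\Aa^2\to\Aa^1$ be the projections. For a complex $\cA$ on $\Aa^1$, put
\[
\Phi(\cA)=p_{1!}(\cL\otimes p_2^*\cA)[1],\qquad \Psi(\cA)=p_{2!}(\cL^\vee\otimes p_1^*\cA)[1].
\]
On trace functions, $\Phi$ and $\Psi$ act as $-T$ and $-T^*$. Each raises the weight by at most $1$ and multiplies $c$ by at most a constant depending only on $M$. Recall that $\cA$ is \emph{semiperverse} if $\cH^j(\cA)=0$ for $j>0$ and $\cH^0(\cA)$ has finite support.

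\begin{claim}
$\Phi$ and $\Psi$ preserve semiperversity.
\end{claim}

\begin{proof}[Proof of claim]
By symmetry we treat $\Phi$. Let $\cA$ be semiperverse. By proper base change, the stalk of $\cH^j(\Phi\cA)$ at $x$ is filtered by subquotients of the groups
\[
H^a_c(\Aa^1_{F_q^{alg}},\cL_x\otimes\cH^b(\cA)),\qquad a+b=j+1.
\]
Such a group vanishes unless $(a,b)=(0,0)$, or $a\leq2$ and $b\leq-1$. So nothing contributes when $j>0$, and only $(a,b)=(2,-1)$ contributes when $j=0$.

Put $\mathcal{G}=\cH^{-1}(\cA)$. Up to a Tate twist, $H^2_c(\cL_x\otimes\mathcal{G})$ is the space of coinvariants of the generic stalk. If it is nonzero, then $\cL_x$ shares an irreducible constituent with the dual of the generic stalk of $\mathcal{G}$. That dual has finitely many constituents. So if the group were nonzero for infinitely many $x$, there would be an infinite set $S\subseteq F_q^{alg}$ such that the $\cL_x$ with $x\in S$ all share one constituent. Since $S\times S$ is Zariski dense, $\cL$ would not be moving. Hence $\cH^0(\Phi\cA)$ has finite support.
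\end{proof}

For $y\in F_q$ and $m\geq1$, the complex $(\Psi\Phi)^m\delta_y$ is semiperverse and has weight $\leq2m$. Its cohomology sheaves lie in degrees $\leq0$, so all Frobenius eigenvalues on its stalk at $y$ have modulus at most $q^m$. That stalk has total dimension at most $C_0^{m}$, where $C_0$ depends only on $M$. Thus every diagonal entry of $(T^*T)^m$ is at most $(C_0q)^m$, and
\[
\|T\|^{2m}\leq\mathrm{tr}\,(T^*T)^m\leq q\,(C_0q)^m.
\]
Letting $m\to\infty$ with $q$ fixed gives $\|T\|^2\leq C_0q$.
\end{proof}

\subsection{The gap theorem}

We need a definable family of functions which separates points on average.

\begin{lemma}\label{lem:hash}
For every $m$ there are a definable family of functions $\e_t:F_q^m\to\{0,1,-1\}$ and a number $\kappa\in[2/3,1]$, depending only on $q$, such that $\Ee_t\,\e_t(z)\e_t(z')=\kappa\I_{z=z'}$.
\end{lemma}

\begin{proof}
If $q$ is odd, let $\xi$ be the quadratic character. If $q$ is even, let $\xi$ be $1$ on elements of the form $y^2+y$ and $-1$ elsewhere. Then $\xi$ has mean zero. For $t=(t_0,t')\in F_q\times F_q^m$, put $\e_t(z)=\xi(t_0+t'\cdot z)$. The arguments of $\xi$ at two distinct points are independent and uniform, so we can take $\kappa=\Ee\,\xi^2$.
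\end{proof}

\begin{theorem}[The Gap Theorem]\label{thm:gap}
For all $n\geq2$ and $M$ there are $\eta,C>0$ with the following property. If $X_1,\dots,X_n$ and $f:X_{[n]}\to\Zz$ have complexity at most $M$ in $F_q$ and $\bx{f}\leq\eta$, then $\cut{f}\leq Cq^{-2^{1-n}}$.
\end{theorem}

\begin{proof}
We treat three cases of increasing generality. In each case, counterexamples with $\eta=1/j$ and $C=j$ would form a sequence with $q\to\infty$. So it suffices to show, under our convention, that a definable $f$ with $\bx{f}=o(1)$ satisfies $\cut{f}=O(q^{-2^{1-n}})$.

\medskip

\noindent\emph{Case 1: $n=2$ and $X_1=X_2=F_q$.} Take $V_1=V_2=\Aa^1$ and a regular system such that $f=\theta\circ\Fr$ at good points, for a class function $\theta$ on $\Sigma_{12}$.

We first show that $\theta$ is balanced. Put $\theta_0(\tau)=\Ee_{\nu\in N_{12}}\theta(\tau\nu)$. This class function depends only on $(\tau|_{L_1},\tau|_{L_2})$. Since $G_{12}$ maps onto $G_1\times G_2$, it depends only on the conjugacy classes of these two restrictions. The function $|N_{12}|(\theta-\theta_0)$ is balanced, so Proposition \ref{prop:box} and the hypothesis give $\cut{\theta_0\circ\Fr}=o(1)$. By Theorem \ref{thm:galois}(3), each pair of conjugacy classes occurs on a rectangle of positive density. Testing against these rectangles gives $\theta_0=0$.

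Next we express $f$ through sheaves. Choose a finite Galois extension $L$ of $F(x,y)$ with $L_{12}\subseteq Lk_{12}$. Let $\Gamma$ be its Galois group and let $N$ be the image of $\cN_{12}$ in $\Gamma$. This subgroup is normal, because $\Om_1\Om_2$ is normal over $F(x,y)$. Restriction identifies $\Sigma(Lk_{12})$ with the set of elements of $\Gamma$ which act as $\si$ on $L\cap k$. This set is a coset of $G(Lk_{12})$ which generates the cyclic quotient. So $\theta$, pulled back to this coset and extended by zero, is invariant under conjugation by $\Gamma$. It sums to zero on every coset of $N$. It is therefore a linear combination of characters of irreducible representations $\rho$ with $\rho^N=0$.

The extension $L$ comes from an \'etale $\Gamma$-torsor $Z\to U$, where $U\subseteq\Aa^2$ is a nonempty principal open set. This gives $\Gamma$-torsors over the fields $F_q$, defined by boundedly many equations of bounded degree. On $U(F_q)$, the function $f$ is a fixed linear combination of the trace functions of the sheaves $\cL$ associated to representations $\rho$ with $\rho^N=0$. Write $Z=g^{-1}(0)$ for a polynomial map $g$ on an affine space, with $Z\to U$ induced by a coordinate projection $\pi$. Then $\cL$ and $\cL^\vee$ are direct summands of $\pi_!g^*\delta_0$, so $c(\cL)$ and $c(\cL^\vee)$ are bounded.

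We check that each $\cL$ is moving. For a pair $(x,x')$, consider the $\Gamma\times\Gamma$-torsor $Z_x\times_{\Aa^1}Z_{x'}$ over an open subset of the $y$-line. Suppose first that $x,x'$ are algebraically independent over $F$. Apply Lemma \ref{lem:extend} to three affine lines with coordinates $x,x',y$. Every element of $\cN_{\{x,y\}}$ extends to an automorphism fixing $k(x,x')^{alg}$ and $k(x',y)^{alg}$. So the geometric monodromy group of the torsor contains $N\times1$. Equivalently, $N\times1$ preserves each of its geometric irreducible components. This last condition is first order in algebraically closed fields, uniformly in the coefficients. It therefore holds outside the zero set of some nonzero polynomial in $x,x'$. By {\L}o\'s's theorem, the same is true over $F_q^{alg}$. Where it holds, $\cL_x\otimes\cL_{x'}^\vee$ has no geometric invariants, since $\rho^N=0$. The other coordinate is symmetric, so $\cL$ is moving.

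A $q\times q$ matrix $T$ satisfies $|\Ee\,T(x,y)b(x)b'(y)|\leq\|T\|/q$ when $|b|,|b'|\leq1$. The complement of $U$ has $O(q)$ points. So Proposition \ref{prop:spectral} gives $\cut{f}=O(q^{-1/2})$.

\medskip

\noindent\emph{Case 2: $n=2$.} Let $d_i$ be the dimension of the closure of $X_i$, so that $|X_i|\asymp q^{d_i}$. Noether normalisation over $F$ gives linear maps $\pi_i:X_i\to F_q^{d_i}$ with bounded fibres. For $t=(t_1,t_2)$, put
\[
f_t(a_1,a_2)=\sum_{\pi_1x_1=a_1,\ \pi_2x_2=a_2}f(x_1,x_2)\,\e_{t_1}(x_1)\e_{t_2}(x_2).
\]
Given $b_i$ on $X_i$ with $|b_i|\leq1$, put $b_{i,t}(a)=\sum_{\pi_ix=a}b_i(x)\e_{t_i}(x)$. These functions are bounded, and Lemma \ref{lem:hash} gives
\[
\kappa^2\sum f\,b_1b_2=\Ee_t\sum f_t\,b_{1,t}b_{2,t}.
\]
So $\cut{f}\ll\cut{f_t}$ for some $t$. Conversely, pulling back test functions shows that $\cut{f_t}\ll\cut{f}=o(1)$, so $\bx{f_t}=o(1)$ by (\ref{eq:norms}). As $f_t$ is definable, we may replace $f$ by $f_t$ and assume that $X_i=F_q^{d_i}$.

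Now choose $\lambda=(a_1,v_1,a_2,v_2)$ uniformly at random, with $a_i,v_i\in F_q^{d_i}$. Define $f^\lambda$ on $F_q^2$ by $f^\lambda(r_1,r_2)=f(a_1+r_1v_1,a_2+r_2v_2)$. When $r\neq r'$, the points $a_i+rv_i$ and $a_i+r'v_i$ are independent and uniform. Using Lemma \ref{lem:squares}, we get
\[
\cut{f}\leq\Ee_\lambda\cut{f^\lambda},\qquad \Ee_\lambda\bx{f^\lambda}^4=\bx{f}^4+O(q^{-1})=O(q^{-1}).
\]
The $f^\lambda$ have uniformly bounded complexity. Let $\eta$ and $C$ be the constants given for them by Case 1. By Markov's inequality, $\bx{f^\lambda}>\eta$ with probability $O(q^{-1})$. Hence $\cut{f}\leq Cq^{-1/2}+O(q^{-1})$.

\medskip

\noindent\emph{Case 3: $n\geq3$.} For a cylinder product $\prod b_i$, the Cauchy--Schwarz inequality gives
\[
\Big|\Ee f\prod_ib_i\Big|^2\leq\Ee_{x_2,\dots,x_n}\Big|\Ee_{x_1}f\prod_{i>1}b_i\Big|^2
\leq\Ee_{x_1^0,x_1^1}\cut{f(x_1^0,\cdot)f(x_1^1,\cdot)}.
\]
For $w=(x^0,x^1)\in X_{[n-2]}^2$, define $f_w$ on $X_{n-1}\times X_n$ by
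\[
f_w(y,z)=\prod_{\omega\in\{0,1\}^{n-2}}f(x_1^{\omega_1},\dots,x_{n-2}^{\omega_{n-2}},y,z).
\]
Iterating the inequality $n-2$ times, and using Lemma \ref{lem:squares}, we get
\[
\cut{f}^{2^{n-2}}\leq\Ee_w\cut{f_w},\qquad \Ee_w\bx{f_w}^4=\bx{f}^{2^n}=O(q^{-1}).
\]
By Case 2 and Markov's inequality, $\Ee_w\cut{f_w}=O(q^{-1/2})$. The theorem follows.
\end{proof}

The functions $f_{\theta,s}$ need not be definable, but they inherit the conclusion of the gap theorem.

\begin{corollary}\label{cor:cut}
Fix a regular system in setting (F). Let $|u|=n\geq2$, let $\theta:\Sigma_u\to\Zz$ be balanced and let $s$ be a section. Then $\cut{f_{\theta,s}}=O(q^{-2^{1-n}})$.
\end{corollary}

\begin{proof}
Each $Z_{u\setminus i}$ is a definable subset of an affine space over $F_q$, so Lemma \ref{lem:hash} applies to it. Write $z_{u\setminus i}$ for the image of $z\in Z_u$ in $Z_{u\setminus i}$. For $t=(t_i)_{i\in u}$, put
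\[
g_t(x)=\sum_{z\text{ lifting }x}\theta(\Fr(z))\prod_{i\in u}\e_{t_i}(z_{u\setminus i}),\qquad
B_{t,s}(x)=\prod_{i\in u}\e_{t_i}(s_{u\setminus i}(x_{u\setminus i})).
\]
We set $g_t(x)=0$ if $x$ is not good, and a factor of $B_{t,s}$ is $0$ if the corresponding face is not good. Then $g_t$ is definable and $B_{t,s}$ is a cylinder product. By Lemma \ref{lem:hash},
\[
\Ee_t\,g_tB_{t,s}=\kappa^n|N_u|\,f_{\theta,s}.
\]
So $\cut{f_{\theta,s}}\ll\cut{g_t}$ for some $t$, which we fix.

Now build a random section $s'$, making every choice uniformly and independently in the permitted orbit. For good $x$, each lift of $x$ equals $s'_u(x)$ with the same probability $\prod_{\emptyset\neq v\subseteq u}|N_v|^{-1}$. Hence
\[
g_t=|G_u|\,\Ee_{s'}\,f_{\theta,s'}B_{t,s'}.
\]
Proposition \ref{prop:box} is uniform in $s'$, so $\bx{g_t}=o(1)$. Theorem \ref{thm:gap} applied to $g_t$ finishes the proof.
\end{proof}

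\section{Algebraic hypergraph regularity and its limits}\label{sec:main}

\subsection{The improved regularity lemma}

\begin{definition}
Let $X_1,\dots,X_n$ be nonempty finite sets.
\begin{enumerate}
\item A chain decomposition is a family of partitions $\cW_u$ of $X_u$, for $\emptyset\neq u\subseteq[n]$, such that every cell $W\in\cW_u$ projects into a single cell $W_v\in\cW_v$ whenever $\emptyset\neq v\subseteq u$. For $|u|\geq2$, write
\[
W^-=\{x\in X_u: x_v\in W_v\text{ for all }\emptyset\neq v\subsetneq u\}.
\]
\item Let $\cP=(\cP_i)$, where $\cP_i$ is a partition of $X_{[n]\setminus i}$. A polyad of $\cP$ is a nonempty set of the form $\{x: x_{[n]\setminus i}\in P_i\text{ for all }i\}$ with $P_i\in\cP_i$.
\item For subsets $E$ and $P\neq\emptyset$ of $X_u$, write $f_{E|P}=\I_{E\cap P}-\frac{|E\cap P|}{|P|}\I_P$. For $E\subseteq X_{[n]}$, let $\disc(E,\cP)$ be the maximum of $\cut{f_{E|P}}$ over the polyads $P$ of $\cP$.
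\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Put $e_r=2^{1-r}$ in setting (F) and $e_r=2^{-r}$ in setting (D). For all $n\geq2$ and $M$ there is $C$ with the following property. Let $q\geq C$, and let $X_1,\dots,X_n\neq\emptyset$ and $E\subseteq X_{[n]}$ have complexity at most $M$. Then there is a chain decomposition $(\cW_u)$ such that:
\begin{enumerate}
\item Every $W\in\cW_u$ has $|W|\geq|X_u|/C$, so $|\cW_u|\leq C$. If $|u|=1$, then $W$ has complexity at most $C$.
\item If $|u|=r\geq2$ and $W\in\cW_u$, then
\[
\cut{f_{W|W^-}}\leq Cq^{-e_r},\qquad \bx{f_{W|W^-}}^{2^r}\leq Cq^{-1}.
\]
\item $E$ differs from a union of cells of $\cW_{[n]}$ in at most $Cq^{-1}|X_{[n]}|$ points.
\item Every polyad $P$ of $(\cW_{[n]\setminus i})_i$ has $|P|\geq|X_{[n]}|/C$ and
\[
\cut{f_{E|P}}\leq Cq^{-e_n},\qquad \bx{f_{E|P}}^{2^n}\leq Cq^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
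If the theorem fails, counterexamples with $C=1,2,\dots$ form a sequence with $q\to\infty$. So it suffices to construct the decomposition under our convention, with implied constants in place of $C$. We call a subset of $X_u$ \emph{negligible} if it has $O(q^{-1}|X_u|)$ points.

Let $(V_j)_{j\in I_i}$ be the components of maximal dimension of the closure of $X_i$, and let $I$ be the disjoint union of the $I_i$. Then $|X_i|\asymp|X_i\cap V_j|\asymp|V_j|$ for $j\in I_i$. A \emph{transversal} of $u\subseteq[n]$ is a set $w\subseteq I$ consisting of one element of $I_i$ for each $i\in u$. By Proposition \ref{prop:regular}, there is a regular system on $I$ in which $L_j$ describes $X_i\cap V_j$ for $j\in I_i$, and $L_w$ describes $E\cap V_w$ for every transversal $w$ of $[n]$. Let $\mathcal{C}_j\subseteq\Sigma_j$ be the nonempty union of conjugacy classes corresponding to $X_i\cap V_j$. We arrange that, for each $i$, the sets of good points of the $V_j$ with $j\in I_i$ are disjoint. Outside a negligible set, every point of $X_u$ is then a good point of $V_w$ for exactly one transversal $w$ of $u$.

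For each nonempty $w\subseteq I$, choose a set $R_w$ of representatives for the $N_w$-conjugacy classes in $\Sigma_w$. Since $s_w(x)$ can be chosen freely in an orbit of $N_w$, there is a section $s$ with $\Fr(s_w(x))\in R_w$ for all such $w$ and all good $x$.

A \emph{label} of $u$ is a pair $(w,\tau)$, where $w$ is a transversal of $u$ and $\tau\in\Sigma_w$ satisfies $\tau|_{L_v}\in R_v$ for all $\emptyset\neq v\subseteq w$ and $\tau|_{L_j}\in\mathcal{C}_j$ for all $j\in w$. Labels restrict to labels. If $|u|\geq2$, every compatible family of labels of the nonempty proper subsets of $u$ extends to a label of $u$. Indeed, we apply Lemma \ref{lem:amalgam} and then conjugate into $R_w$ by an element of $N_w$, which does not change the restrictions.

We label the points of $X_u$ by induction on $|u|$. A good point $x$ of $V_w$ receives the label $(w,\Fr(s_w(x)))$. Any other point receives a label extending those of its proper faces. When $|u|=1$, we use one fixed label for all these other points. Let $\cW_u$ be the partition of $X_u$ according to labels. This is a chain decomposition with boundedly many cells. For $|u|=1$ the cells are definable, because $N_j=G_j$, and they have positive density by Theorem \ref{thm:galois}(3). The label of a good point determines whether it lies in $E$, which gives (3).

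Let $W\in\cW_u$ have label $(w,\tau)$, with $|u|=r\geq2$. The coset $\tau N_w$ consists of the elements of $\Sigma_w$ which agree with $\tau$ on $L_w^-$. It contains the $N_w$-conjugacy class $[\tau]$ of $\tau$. Put
\[
\delta_W=|[\tau]|/|N_w|,\qquad \theta=|N_w|\big(\I_{[\tau]}-\delta_W\I_{\tau N_w}\big),\qquad g_W=\I_W-\delta_W\I_{W^-}.
\]
Then $\theta$ is balanced. The function $f_{\theta,s}$ is supported in the product set $X_u\cap V_w$, so its norms on $V_w$ and on $X_u$ agree up to bounded factors. By the choice of $s$, we have $g_W=f_{\theta,s}/|N_w|$ outside a negligible set. Proposition \ref{prop:box} and (\ref{eq:norms}), together with Corollary \ref{cor:cut} in setting (F), give
\begin{equation}\label{eq:cell}
\bx{g_W}^{2^r}=O(q^{-1}),\qquad \cut{g_W}=O(q^{-e_r}).
\end{equation}

We now show that $W$ is large. Let $J$ be a family of nonempty subsets of $u$ which contains the singletons and is closed under taking nonempty subsets. Put $B_J(x)=\prod_{v\in J}\I_{W_v}(x_v)$. If $J$ consists of the singletons, then $\Ee B_J\gg1$. Let $v$ be a minimal nonempty subset of $u$ outside $J$. After fixing the coordinates outside $v$, the function $B_J$ is a cylinder product on $X_v$ supported in $W_v^-$. By (\ref{eq:cell}),
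\[
\Ee B_{J\cup\{v\}}=\delta_{W_v}\Ee B_J+o(1).
\]
By induction $|W|\gg|X_u|$, which completes (1).

It follows that $\big||W|/|W^-|-\delta_W\big|\ll|\Ee g_W|$, and $|\Ee g_W|$ is at most either norm of $g_W$. So (\ref{eq:cell}) also holds for $f_{W|W^-}$, which is (2). Finally, a polyad $P$ is the disjoint union of the cells $W\in\cW_{[n]}$ with $W^-=P$. By (3), $f_{E|P}$ is a sum of some of the functions $f_{W|P}$ and of a bounded function with mean absolute value $O(q^{-1})$. So (4) follows from (1), (2) and (\ref{eq:norms}).
\end{proof}

\noindent\textbf{Remarks:} (1) By (1) and (3), either $|E\cap P|=O(q^{-1}|X_{[n]}|)$ or $|E\cap P|\gg|X_{[n]}|$. In the second case, (4) takes the form used in \cite[Theorem 5.3.3]{CL}. For every $P'\subseteq P$ cut out by subsets of the cells,
\[
\Big|\frac{|E\cap P'|}{|E\cap P|}-\frac{|P'|}{|P|}\Big|=O(q^{-e_n}).
\]

(2) When $n=2$, the polyads are products of definable sets. So in setting (F), (4) is Tao's lemma, with definable partitions and with error $O(q^{-1/2})$ in the cut norm.

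\subsection{Lower bounds}

\emph{In this subsection $X_i=F_q$ for all $i$, and limits are ordinary limits as $q\to\infty$.}

\medskip

A single cylinder product which correlates with $E$ does not give a lower bound, since a partition might absorb it. We use instead an expansion of the whole hypergraph in cylinder products.

\begin{lemma}\label{lem:dual}
Let $E\subseteq F_q^n$ and $f=2\I_E-1$. Suppose that $\cut{f}=o(1)$ and that $\Ee|f-\sum_j\lambda_jB_j|=o(1)$, where the $B_j$ are cylinder products and $\sum_j|\lambda_j|\leq\Lambda$. Fix $D$. Then for large $q$, every family $\cP$ of partitions with at most $D$ cells each satisfies $\disc(E,\cP)\geq1/(3D^n\Lambda)$.
\end{lemma}

\begin{proof}
Let $g$ be the function equal on each polyad to the mean of $f$ there. There are at most $D^n$ polyads, so $|\Ee fg|\leq D^n\cut{f}=o(1)$. Thus $\Ee(f-g)f=1-o(1)$. On the other hand $f-g=2\sum_Pf_{E|P}$ and $|f-g|\leq2$, so
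\[
\Ee(f-g)f\leq\Lambda\cut{f-g}+o(1)\leq2D^n\Lambda\,\disc(E,\cP)+o(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $n\geq2$ and $D$. The following hold for all sufficiently large $q$ of the stated form, and for every family $\cP$ of partitions with at most $D$ cells each, definable or not.
\begin{enumerate}
\item Let $q=r^{n-1}$ with $r$ an odd prime power, and let $E$ be defined by $\exists y\ (y^2=x_1+\dots+x_n)$. Then
\[
\disc(E,\cP)\geq q^{-1/(2n-2)}/(3D^n).
\]
\item For the same $q$ and $E$, some polyad $P$ has $\bx{f_{E|P}}^{2^n}\geq(5D^n)^{-2^{n-1}}q^{-1}$.
\item Let $m=\lceil\binom{n}{\lfloor n/2\rfloor}/(n-1)\rceil$, let $q=r^m$ with $r$ a power of $2$, and let $E$ be defined by $\exists y\ (y^2+y=x_1\cdots x_n)$. Then
\[
\disc(E,\cP)\geq q^{-1/m}/(3D^n).
\]
\end{enumerate}
Hence, in setting (F), the exponent $2^{1-n}$ of Theorem \ref{thm:main} is optimal for $n=2,3$, and optimal up to a factor $O(n^{3/2})$ for all $n$. The bound $O(q^{-1})$ is optimal for all $n$ in both settings.
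\end{theorem}

\begin{proof}
Call a function $F_q^n\to F_r$ \emph{split} if it is a sum of functions which each omit one of $x_1,\dots,x_n$. Split functions form an $F_r$-vector space. If $h$ is split and $\psi$ is an additive character of $F_r$, then $\psi\circ h$ is a cylinder product. Write $f=2\I_E-1$.

(1) Let $\chi_q$ and $\chi_r$ be the quadratic characters. Outside a hyperplane, $f=\chi_q(x_1+\dots+x_n)$. The $2^n$-th power of the box norm of the latter function is
\[
\Ee_{v\in F_q^n}\,\Ee_{y\in F_q}\,\chi_q\Big(\prod_{\omega\in\{0,1\}^n}(y+\omega\cdot v)\Big).
\]
For all but a proportion $O(q^{-1})$ of $v$, the polynomial in $y$ has distinct roots, and Weil's bound applies. So $\cut{f}=o(1)$.

We have $\chi_q(x_1+\dots+x_n)=\chi_r(h(x))$, where $h(x)$ is the norm of $x_1+\dots+x_n$ from $F_q$ to $F_r$. In coordinates over $F_r$, the function $h$ is a polynomial of degree $n-1$. Each monomial omits some $x_i$, so $h$ is split. Expand $\chi_r=\sum_\psi\lambda_\psi\psi$ in additive characters. By Parseval's identity and Cauchy--Schwarz, $\sum|\lambda_\psi|\leq r^{1/2}$. So Lemma \ref{lem:dual} applies with $\Lambda=r^{1/2}=q^{1/(2n-2)}$.

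(2) Take a polyad $P$ of density at least $D^{-n}$ and put $g=f_{E|P}$. Since $\cut{f}=o(1)$, the set $E$ has relative density $1/2+o(1)$ in $P$. So $\Ee g^2\geq1/(5D^n)$ for large $q$. Write $x'=(x_2,\dots,x_n)$. By Cauchy--Schwarz in each of these variables, and then keeping only the terms with $x_1^0=x_1^1$,
\[
\bx{g}^{2^n}\geq\Ee_{x_1^0,x_1^1}\big(\Ee_{x'}\,g(x_1^0,x')g(x_1^1,x')\big)^{2^{n-1}}\geq q^{-1}(\Ee g^2)^{2^{n-1}}.
\]

(3) Let $\psi$ be the additive character of $F_r$ given by the trace to $F_2$, and let $\Tr$ be the trace from $F_q$ to $F_r$. Then $f=\psi(\Tr(x_1\cdots x_n))$, and
\[
\bx{f}^{2^n}=\Ee\,\psi\Big(\Tr\prod_i(x_i^0-x_i^1)\Big)\leq(n-1)/q.
\]
So $\cut{f}=o(1)$.

Put $R=(n-1)(m-1)+1$, so that $R\leq\binom{n}{\lfloor n/2\rfloor}$. Write $F_q=F_r(\alpha)$ and $x_i=p_i(\alpha)$, where $p_i$ is a polynomial over $F_r$ of degree less than $m$. Choose distinct $t_1,\dots,t_R\in F_r$. The product $p_1\cdots p_{n-1}$ has degree less than $R$. By Lagrange interpolation, there are constants $\gamma_j\in F_q$ with $x_1\cdots x_{n-1}=\sum_j\gamma_j\prod_{i<n}p_i(t_j)$. Therefore
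\[
\Tr(x_1\cdots x_n)=\sum_{j=1}^R\prod_{i=1}^nl_{ij}(x_i),
\]
where $l_{ij}(x_i)=p_i(t_j)$ for $i<n$ and $l_{nj}(x_n)=\Tr(\gamma_jx_n)$.

Choose distinct sets $S_1,\dots,S_R\subseteq[n]$ of size $\lfloor n/2\rfloor$, and put
\[
a_j=\prod_{i\in S_j}l_{ij}(x_i),\qquad b_j=\prod_{i\notin S_j}l_{ij}(x_i),\qquad a=\sum_ja_j,\qquad b=\sum_jb_j.
\]
The functions $a$ and $b$ are split. If $j\neq j'$, then $S_{j'}\setminus S_j$ is nonempty, and $a_jb_{j'}$ omits the variables in this set. Hence
\[
h=\Tr(x_1\cdots x_n)-ab=-\sum_{j\neq j'}a_jb_{j'}
\]
is split. By orthogonality of characters,
\[
f=\psi(h+ab)=\frac1r\sum_{y,y'\in F_r}\psi(-yy')\,\psi(h+ya+y'b).
\]
So Lemma \ref{lem:dual} applies with $\Lambda=r=q^{1/m}$.

For the final assertions, note that $2n-2=2^{n-1}$ when $n=2,3$, that $m\gg2^nn^{-3/2}$, and that $F_q$ is definable in $K_q$.
\end{proof}

\subsection{Definable partitions need not exist}

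The question of definable partitions is raised at the end of \cite[Section 5.3]{CL}. It is observed there that the results of \cite{BH} give a positive answer in many pseudofinite fields. We show that the answer is negative in general.

\begin{theorem}\label{thm:undefinable}
Let $E\subseteq F_p^3$ be defined by
\[
\exists a,b,c\ \ (a^2=x\ \wedge\ b^2=y+a\ \wedge\ c^2=z+a).
\]
For every $M$ there are $j$ and $\e>0$ with the following property. Let $p\equiv1\pmod{2^j}$ be prime, and let $\cP$ consist of partitions of the three coordinate planes into at most $M$ sets of complexity at most $M$, in either setting. Then $\disc(E,\cP)\geq\e$.
\end{theorem}

\begin{proof}
Otherwise there are primes $p_j\equiv1\pmod{2^j}$ and definable partitions $\cP$ with $\disc(E,\cP)=o(1)$. The field $F$ then has characteristic $0$ and contains all roots of unity of $2$-power order.

Choose a square root $a(x)$ of each square $x\in F_p$. Let $E_\pm$ be the set where $x$, $y\pm a(x)$ and $z\pm a(x)$ are squares. Then $\I_E=\I_{E_+}+\I_{E_-}-\I_{E_+}\I_{E_-}$ is a signed sum of three cylinder products. So every polyad $P$ satisfies
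\[
\frac{|P\cap E|\,|P\setminus E|}{p^3\,|P|}=\Ee\,f_{E|P}\I_E\leq3\,\disc(E,\cP)=o(1).
\]
We reach a contradiction by finding a polyad with $|P\cap E|\gg p^3$ and $|P\setminus E|\gg p^3$.

Use the notation of Section \ref{sub:regular} for three copies of the affine line over the fixed field, with generic point $(x,y,z)$. Embed $\Om_1$ in the field of Puiseux series in $x$ over $k$, and put $a=x^{1/2}$. Let $\tau_1$ act on Puiseux series by applying $\si$ to the coefficients. Choose a homomorphism $\zeta$ from $\Qq/\Zz$ to the roots of unity of $2$-power order with $\zeta(1/2)=-1$, and let $\gamma$ multiply the coefficient of $x^t$ by $\zeta(t)$. Both automorphisms preserve $\Om_1$, and they commute because $\si$ fixes the values of $\zeta$. We have $\tau_1(a)=a$ and $\gamma(a)=-a$.

The elements $y\pm a$ and $z\pm a$ are independent modulo squares in $\Om_1(y,z)$. So $\tau_1|_{\Om_1}$ extends to an automorphism $\tau$ of $\Om_{123}$ which fixes $y$ and $z$ and multiplies
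\[
\sqrt{y+a},\quad\sqrt{y-a},\quad\sqrt{z+a},\quad\sqrt{z-a}
\]
by the signs $+,-,+,-$ respectively.

By Lemma \ref{lem:extend}, we can extend $\gamma|_{\Om_1}$ to an automorphism $\gamma$ of $\Om_{12}$ fixing $k_{12}$ and $\Om_2$. The automorphism $\tau^{-1}\gamma^{-1}\tau\gamma$ of $\Om_{12}$ is trivial on $\Om_1$ and on $\Om_2$, so it lies in $\cN_{12}$. By Lemma \ref{lem:extend} again, it extends to an automorphism $\nu$ of $\Om_{123}$ fixing $\Om_{13}$ and $\Om_{23}$. Put $\tau'=\tau\nu$. Then $\tau'$ agrees with $\tau$ on $\Om_{13}$ and $\Om_{23}$, and it agrees with $\gamma^{-1}\tau\gamma$ on $\Om_{12}$. In particular, $\tau'$ fixes $a$ and acts on the four square roots by the signs $-,+,+,-$.

Let $L$ be a cover of $k_{123}$ containing $a$, the four square roots, and covers of $k_{12}$, $k_{13}$ and $k_{23}$ which describe the three partitions. Let $S$ and $S'$ be the sets of good points whose Frobenius classes contain $\tau|_L$ and $\tau'|_L$ respectively. By Theorem \ref{thm:galois}(3), both have size $\gg p^3$. The restrictions of $\tau$ and $\tau'$ to each of the three covers are conjugate, so $S\cup S'$ lies in a single polyad.

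At a point of $S$, both $y+a$ and $z+a$ are squares for a suitable root $a\in F_p$ of $x$. So $S\subseteq E$. At a point of $S'$, both $y+a$ and $z-a$ are nonsquares for a suitable root $a\in F_p$ of $x$. Neither root is then a witness, so $S'\cap E=\emptyset$. This is the required contradiction.
\end{proof}

Some questions about the exponent remain open. The first undetermined case over finite fields is $n=4$, where the best exponent lies between $1/8$ and $1/6$. For $n\geq3$ the examples in Theorem \ref{thm:lower} use proper subfields, so a better exponent may hold over prime fields. We also do not know whether the gap theorem holds in $K_q$.

\end{document}
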